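# Sparse Fourier Transform without the $\log^d N$ Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The FFT transforms a signal on $\mathbb Z_n^d$ in time $O(N\log N)$, where $N=n^d$, whatever the dimension. Sparse FFT algorithms for general side lengths have faced a trade-off. Those with runtime linear in the sparsity $k$ lose a factor of at least $\log^dN$, and those that avoid this factor take at least quadratic time in $k$.

We give a noise-tolerant, nonadaptive algorithm with runtime $k\cdot 2^{O(d)}\cdot\mathrm{polylog}\,N$ at polynomial signal-to-noise ratio, where the power of the logarithm is an absolute constant. The runtime is nearly linear for $d=O(\log\log N)$ and almost linear for $d=o(\log k)$. It is $k\cdot N^{o(1)}$ as soon as the side length $n$ tends to infinity, however slowly. Our main tool is a semi-equispaced Fourier transform whose overhead at precision $\epsilon$ is $2^{O(d)}\mathrm{polylog}(1/\epsilon)$ rather than $\log^d(1/\epsilon)$.

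The exponent in fact depends only on how the spectrum meets torsion subgroups. As a result, the same algorithm runs in almost linear time in *every* dimension for signals oversampled by a growing factor, and in nearly linear time for signals with random support.

## 1 Introduction

The Fast Fourier Transform computes the Discrete Fourier Transform of $x:[n]^d\to\mathbb C$ in time $O(N\log N)$, and this bound does not depend on how $N=n^d$ is split among the coordinates. Many signals have their energy concentrated on $k\ll N$ frequencies. For such signals one hopes to replace $N$ by $k$ in the runtime.

This has been achieved on the line [HIKP12] and for the Hadamard transform [GL89, CI17, AZKK19]. Kapralov, Velingker and Zandieh [KVZ19] drew attention to the dimensions in between, where runtimes linear in $k$ come with a factor $\log^dN$. They removed this factor for exactly sparse signals, at the price of a runtime cubic in $k$.

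We study the standard robust version of the problem. Let $\widehat x_{-k}$ be $\widehat x$ with its $k$ largest entries set to zero.

$$
\begin{aligned}
\textbf{Input: }&\text{access to }x:[n]^d\to\mathbb C,\text{ an integer }k,\text{ and numbers }\mu>0,\ R\ge2\\
&\text{such that }\|\widehat x_{-k}\|_2\le\mu\sqrt k\text{ and }\|\widehat x\|_2\le R\mu\\
\textbf{Output: }&\text{an }O(k)\text{-sparse }\widehat\chi\text{ with }\|\widehat x-\widehat\chi\|_\infty\le\mu
\end{aligned}\tag{1}
$$

This is the $\ell_\infty/\ell_2$ guarantee, with the noise level and the signal-to-noise ratio supplied as in [IK14, Kap16, NSW19]. It implies the $\ell_2/\ell_2$ guarantee (Corollary 2). Throughout, $n$ is a power of two and $\Lambda=\log_2(2kNR)$.

**Theorem 1** (Main result, special case of Theorem 3). *There is a randomized nonadaptive algorithm that solves (1) with probability at least $1-1/N$ in time*
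$$k\cdot 2^{O(\min\{d,\ \log 2k\})}\cdot\Lambda^{O(1)}.$$
*The hidden constants are absolute, and time is counted in bit operations.*

### 1.1 Significance of our results and related work

**Significance of our results.** The table compares runtimes for general $n$, with $R\le\mathrm{poly}(N)$. Here $\widetilde O$ hides a fixed power of $\log N$.

| Reference | Signals | Runtime |
|---|---|---|
| [HIKP12], extended to dimension $d$ | exactly sparse | $O(k\log^dN)$ |
| [Kap16] | arbitrary | $k\cdot2^{O(d^2)}\log^{d+3}N$ |
| [KVZ19] | exactly sparse | $\widetilde O(k^3)$ |
| [BKM+23] | exactly sparse | $\widetilde O\big(k^2\,2^{8\sqrt{\log k\log\log N}}\big)$ |
| [CL26] | arbitrary | $\widetilde O(k^{7/2})$ |
| Theorem 1 | arbitrary | $\widetilde O(k\cdot2^{O(d)})$ |

The earlier bounds are nearly linear in $k$ only for constant $d$, whereas Theorem 1 is nearly linear up to $d=O(\log\log N)$.

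For $k=N^{\Omega(1)}$, the bound of [Kap16] is almost linear only when $d=o(\sqrt{\log N})$. Since $2^{O(d)}=N^{O(1/\log n)}$, ours is almost linear for all $d=o(\log N)$. The algorithm also handles $n=2$ in nearly linear time. For polynomial sparsity, the only side lengths left without an almost linear bound are therefore the constants $n\ge4$.

**What we do not prove.** We do not obtain almost linear time for worst-case signals in every dimension. When $n\geq4$ and $d=\Omega(\log k)$, Theorem 1 gives a polynomial in $k$ of large degree, and [BKM+23, CL26] are faster. We also do not improve sample complexity. Our bound on it equals our runtime, whereas $O(k\log k\log N)$ samples suffice with slower decoding [NSW19, CL26].

**Where earlier algorithms lose in high dimensions.** There are two separate losses.

- Frequencies that have been found must be subtracted to high precision. Flat filters [HIKP12] and semi-equispaced transforms [DR93, IKP14] both pay a logarithm per coordinate for this. Subtraction on an arbitrary set of samples needs quadratic time under the Orthogonal Vectors hypothesis [BKM+23].
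- Frequencies whose difference has small order in $\mathbb Z_n^d$ are hard to hash apart. In [Kap16] the filters are made sharper as $d$ grows, and the runtime carries a factor $2^{O(d^2)}$.

**Related work.** Our subtraction routine builds on multivariate multipoint evaluation. Reduction modulo small primes comes from Kedlaya and Umans [KU11]. Evaluation along curves in Kakeya-type sets comes from Björklund, Kaski and Williams [BKW19]. The version with derivatives is due to Bhargava, Ghosh, Guo, Kumar and Umans [BGG+22], and Lemma 1 below is their method in transposed form. Transposition is also studied in [Moh26].

Ghosh et al. [GHH+23] obtained numerical multipoint evaluation with an overhead that is subpolynomial in the input size. We need a polylogarithmic overhead, and we get it by first localizing with Taylor series, as in the nonuniform FFT of [AD96]. The outer loop of our algorithm follows [IK14], and bitwise location is standard [GL89, HIKP12].

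## 2 Overview of our results and techniques

We sample the signal on the image of a box $[\ell]^m$ under a random affine map. We subtract the current approximation from these samples and apply an FFT. Each of the two losses above is removed by its own ingredient.

**Subtraction in time domain.** On a box, the approximation is a sum of exponentials with arbitrary frequencies. Write $\mathrm e(\theta)=e^{2\pi i\theta}$.

**Theorem 2** (Semi-equispaced Fourier transform). *Let $m,Q,K,P\ge1$ be integers. Given $\theta_1,\dots,\theta_K\in[0,1)^m$ and complex numbers $c_j$ with $|c_j|\le1$, one can deterministically compute*
$$y_t=\sum_{j=1}^Kc_j\,\mathrm e(\theta_j^Tt)\qquad\text{for all }t\in[Q]^m$$
*to within $2^{-P}$ in time $2^{O(m)}(K+Q^m)\,(P+\log 2KQ)^{O(1)}$.*

The classical method divides the torus into about $Q^m$ cells and spends about $P^m$ operations on each frequency. We use cells that are wider by a factor of about $P$ in every direction. The Taylor coefficients of all cells together then number only $2^{O(m)}Q^m$. Each frequency still contributes to about $P^m$ coefficients. These contributions are power sums, however, and we compute them in bulk over small finite fields at cost $2^{O(m)}\mathrm{poly}(P)$ per frequency.

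**Hashing with extra generators.** Once subtraction is precise, the crudest filter suffices, namely the indicator of the box. A frequency at a difference of order $o$ from the target leaks roughly an $(1/o+1/\ell)^m$ fraction of its energy into the target's bucket. For small $o$ this is far more than $1/k$.

On the other hand, only $o^d$ differences have order $o$, and the algorithm keeps every residual coefficient below the current threshold. Using $m=3d+O(1)$ generators instead of $d$ therefore makes their total contribution negligible.

**The parameter that matters.** This argument uses the dimension only to count frequencies in cosets of torsion subgroups. Let
$$\mathcal T_o=\{\xi\in\mathbb Z_n^d:o\xi=0\},\qquad w_f=\min\{1,|\widehat x_f|^2/\mu^2\}.$$
The *mass* of a set of frequencies is the sum of $w_f$ over the set.

**Definition 1** (Spread signal). Let $s\ge0$, $D\ge1$ and $k\ge n^s$ be integers. The signal $x$ is *$(k,s,D)$-spread at level $\mu$* if, for every $o\in\{2,4,\dots,n\}$, every coset of $\mathcal T_o$ has mass at most
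$$\min\{o^{s+D},\ 2k(o/n)^s\}.$$

Taking $o=n$ shows that the total mass is at most $2k$. The parameter $s$ counts generators that we use at their full length $n$, which incurs no overhead. The reader may take $s=0$ on a first reading.

**Theorem 3** (Sparse FFT for spread signals). *Suppose that $x$ is $(k,s,D)$-spread at level $\mu$ and that $\|\widehat x\|_2\le R\mu$. Given these parameters, Algorithm 1 queries $x$ nonadaptively and runs in time $k\cdot2^{O(D)}\Lambda^{O(1)}$. With probability at least $1-1/N$, it returns $\widehat\chi$ with at most $128k$ nonzeros such that*
$$|\widehat x_f-\widehat\chi_f|\le\min\{|\widehat x_f|,\mu\}\qquad\text{for all }f.$$

**Corollary 1** (Dimension-independent cases). *In every dimension, problem (1) can be solved with high probability in the following times.*

1. *Oversampled signals: $k^{1+O(1/\log L)}\Lambda^{O(1)}$, if $\widehat x$ is supported in a translate of $[n/L]^d$ for a power of two $L\geq2$.*
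2. *Hadamard transform: $k\Lambda^{O(1)}$, if $n=2$.*
3. *Random support: $k\Lambda^{O(1)}$, if each frequency joins a set $S$ independently with probability $k/N$, and $|\widehat x_f|\le\mu\sqrt{k/N}$ for $f\notin S$. The coefficients on $S$ are arbitrary.*

Part 2 is known, and part 3 is known without noise [KVZ19]. We include them to show that a single algorithm covers these cases as well.

**Organization.** Section 3 fixes notation. Section 4 proves Theorem 2, and Section 5 analyzes the hashing. Section 6 proves Theorems 3 and 1, and Section 7 proves Corollary 1.

## 3 Preliminaries and notation

We write $[n]=\{0,\dots,n-1\}$ and identify $[n]^d$ with $\mathbb Z_n^d$. Logarithms are to base two. The Fourier transform is normalized so that
$$x_t=\sum_f\widehat x_f\,\mathrm e(f^Tt/n).$$
The *order* of $\xi\in\mathbb Z_n^d$ is the least $o\ge1$ with $o\xi=0$. It is a power of two. For vectors $z$ and $\alpha$ we write $z^\alpha=\prod_iz_i^{\alpha_i}$ and $|\alpha|=\sum_i\alpha_i$.

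We count bit operations on a random access machine. Inputs can be read to any requested number of bits, and samples are measured in units of $\mu$. We use the standard facts that arithmetic and elementary functions to $b$ bits cost $b^{O(1)}$, and that an FFT of power-of-two size $M$ to $b$ bits costs $M(b+\log M)^{O(1)}$.

We need two results from number theory.

**Fact 1** (Linnik [Lin44]). For every $v\ge2$ there is a prime $p\equiv1\pmod v$ with $p\le v^{O(1)}$, where the implied constant is absolute.

**Fact 2** (Nair [Nai82]). For $J\ge7$, $\operatorname{lcm}(1,\dots,J)\ge2^J$.

## 4 Semi-equispaced Fourier transform in high dimensions

### 4.1 Power sums of small degree

Given weights $c_1,\dots,c_K$ and points $z_1,\dots,z_K$ with $m$ coordinates, define the *power sums*
$$M_\alpha=\sum_{j=1}^Kc_jz_j^\alpha,\qquad\alpha\in[\ell]^m.$$
Direct computation takes about $K\ell^m$ operations. We first improve on this over a small prime field.

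**Lemma 1** (Power sums modulo a prime). *Let $u\ge\ell$, and let $p$ be a prime with $u\mid p-1$. Over $\mathbb F_p$, all the power sums can be computed in time $4^m\big(K+(u+1)^m\big)(mp)^{O(1)}$.*

*Proof.* Let $g=(p-1)/u$. For $a\in\mathbb F_p$, define
$$\gamma_a(X)=\frac{(1+aX)^g-1}{gX}.$$
This is a polynomial of degree less than $g$, and $\gamma_a(0)=a$. Every $g$-th power in $\mathbb F_p$ is zero or a $u$-th root of unity. Hence, for each $\lambda\in\mathbb F_p^*$, the value $\gamma_a(\lambda)$ lies in a set $Y_\lambda$ of size $u+1$ that does not depend on $a$.

A polynomial $F$ of degree less than $m(p-1)$ is determined by its residues modulo $(X-\lambda)^m$ for $\lambda\in\mathbb F_p^*$. So there are constants $h_{\lambda,r}\in\mathbb F_p$ such that every such $F$ satisfies
$$F(0)=\sum_{\lambda\in\mathbb F_p^*}\sum_{r<m}h_{\lambda,r}\,[\varepsilon^r]F(\lambda+\varepsilon).\tag{2}$$
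Here $[\varepsilon^r]$ extracts a coefficient. Gaussian elimination finds these constants in time $(mp)^{O(1)}$.

Fix $z\in\mathbb F_p^m$ and $\alpha\in[\ell]^m$, and let $F(X)=\prod_i\gamma_{z_i}(X)^{\alpha_i}$. Then $F(0)=z^\alpha$ and $\deg F<m\ell g\le m(p-1)$, so (2) applies.

For each $\lambda$, write $\gamma_{z_i}(\lambda+\varepsilon)=y_i+\rho_i(\varepsilon)$, where $y_i\in Y_\lambda$ and $\rho_i$ is divisible by $\varepsilon$. Denote the vector $(y_i)$ by $y(\lambda,z)$. Expand each $(y_i+\rho_i)^{\alpha_i}$ by the binomial theorem. A term containing $\prod_i\rho_i^{\beta_i}$ with $|\beta|\ge m$ is divisible by $\varepsilon^m$ and does not contribute to (2). Therefore
$$z^\alpha=\sum_{\lambda}\sum_{|\beta|<m}\sigma_{\lambda,\beta}(z)\prod_{i=1}^m\binom{\alpha_i}{\beta_i}y(\lambda,z)_i^{\alpha_i-\beta_i},\tag{3}$$
where
$$\sigma_{\lambda,\beta}(z)=\sum_{r<m}h_{\lambda,r}[\varepsilon^r]\prod_i\rho_i(\varepsilon)^{\beta_i}.$$
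Factors with $\beta_i>\alpha_i$ are interpreted as zero. The coefficient $\sigma_{\lambda,\beta}(z)$ does not depend on $\alpha$, and it can be computed in time $(mp)^{O(1)}$.

For each pair $(\lambda,\beta)$, one pass over the input builds the table
$$T_{\lambda,\beta}[y]=\sum_{j:\ y(\lambda,z_j)=y}c_j\,\sigma_{\lambda,\beta}(z_j),\qquad y\in Y_\lambda^m.$$
By (3),
$$M_\alpha=\sum_{\lambda,\beta}\ \sum_{y\in Y_\lambda^m}T_{\lambda,\beta}[y]\prod_{i=1}^m\binom{\alpha_i}{\beta_i}y_i^{\alpha_i-\beta_i}.$$
The inner sum applies a Kronecker product of $m$ matrices of size $\ell\times(u+1)$ to the table. Applying them one coordinate at a time takes $O(m\ell(u+1)^m)$ field operations. There are at most $p\binom{2m-1}{m}\le p\,4^m$ pairs $(\lambda,\beta)$, which gives the stated time. ∎

**Lemma 2** (Complex power sums). *Suppose that the weights and all coordinates of the points are complex numbers of modulus at most one. Then all the power sums can be computed to within $2^{-b}$ in time $2^{O(m)}(K+\ell^m)(\ell+b+\log2K)^{O(1)}$.*

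*Proof.* Round all real and imaginary parts towards zero, to $b'=b+\lceil\log(8Km\ell)\rceil$ binary places. Moduli remain at most one. Each term of $M_\alpha$ has at most $m\ell$ factors, so $M_\alpha$ changes by at most $2Km\ell\,2^{-b'}\le2^{-b-2}$.

Multiply the rounded inputs by $2^{b'}$ to obtain Gaussian integers. This multiplies $M_\alpha$ by $2^{b'(1+|\alpha|)}$. It now suffices to compute the power sums exactly. Their moduli are less than $2^{J-1}$ for some $J=O(b'm\ell)$, and we may take $J\ge7$.

Let $u$ be the least power of two with $u\ge\max\{\ell,4\}$, so that $u+1\le5\ell$. For $1\le v\le J$, let $p_v$ be the least prime congruent to $1$ modulo $uv$. By Fact 1 these primes have size $(uJ)^{O(1)}$, so a sieve finds them. Let $\mathcal P$ be the set of distinct primes among them. Every $v\le J$ divides $\prod_{p\in\mathcal P}(p-1)$. By Fact 2, the product of the primes in $\mathcal P$ exceeds $2^J$.

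Each $p\in\mathcal P$ is $1$ modulo $4$, so there are two homomorphisms $\mathbb Z[i]\to\mathbb F_p$. Apply Lemma 1 to both images of the input. The two results determine the real and imaginary parts of each power sum modulo $p$. Chinese remaindering then recovers the power sums. Powers of $m$ in the runtime are absorbed by $2^{O(m)}$. ∎

### 4.2 Putting it together

Lemma 2 has an overhead polynomial in $\ell$, so we apply it only when $\ell$ is comparable to the number of bits of precision.

**Proof of Theorem 2.** Let $L=P+\lceil\log(8Km)\rceil$. If $Q\le L$, apply Lemma 2 with $\ell=Q$ to the points $(\mathrm e(\theta_{j,1}),\dots,\mathrm e(\theta_{j,m}))$.

Suppose now that $Q>L$. Choose a power of two $W$ with $Q/L\le W<2Q/L$, and let $\ell=40L$. Then $W\ell\le80Q$. Write
$$\theta_j=(v_j+\delta_j)/W,\qquad v_j\in[W]^m,\quad\delta_j\in[0,1)^m.$$

For scalars $t\in[Q]$ and $\delta\in[0,1)$ we have $2\pi\delta t/W\le2\pi L$. Taylor's theorem therefore gives
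$$\left|\mathrm e(\delta t/W)-\sum_{\alpha<\ell}\delta^\alpha\frac{(2\pi it/W)^\alpha}{\alpha!}\right|\le\frac{(2\pi L)^\ell}{\ell!}\le\Big(\frac{2\pi eL}{\ell}\Big)^{\ell}\le2^{-L}.$$
Using this approximation in all $m$ coordinates changes $y_t$ by at most $K((1+2^{-L})^m-1)\le2Km2^{-L}\le2^{-P-2}$. It turns $y_t$ into
$$\sum_{v\in[W]^m}\sum_{\alpha\in[\ell]^m}M_{v,\alpha}\prod_{r=1}^m\mathrm e(v_rt_r/W)\frac{(2\pi it_r/W)^{\alpha_r}}{\alpha_r!},\qquad M_{v,\alpha}=\sum_{j:\ v_j=v}c_j\delta_j^\alpha.\tag{4}$$

The expression (4) combines at most $(80Q)^m$ numbers, with coefficients of modulus at most $e^{2\pi Lm}$. It is thus enough to work with $O(m(L+\log Q))$ bits throughout.

Compute the numbers $M_{v,\alpha}$ by applying Lemma 2 once for each cell $v$. Every input point belongs to one cell, so the total time is
$$2^{O(m)}\big(K+W^m\ell^m\big)(L+\log Q)^{O(1)}.$$
This is within the claimed bound, because $W\ell\le80Q$.

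Finally, (4) is the $m$-th Kronecker power of a linear map from $\mathbb C^{W\ell}$ to $\mathbb C^Q$. That map takes $\ell$ FFTs of length $W$ and $O(\ell Q)$ further operations. We apply it along each coordinate in turn. No intermediate array has more than $(80Q)^m$ entries, so this step also meets the bound. ∎

## 5 Hashing in high dimensions

Fix a signal $x$ that is $(k,s,D)$-spread at level $\mu$. We may assume $D\le d$, since $|\mathcal T_o|=o^d$. Set
$$m=3D+60,\qquad\kappa=k/n^s.$$
Let $\ell$ be the least power of two with $\ell\ge8(\kappa\log n)^{1/m}$, and let $q=4\ell$.

**Definition 2** (Hashing). A *hashing* $H$ consists of independent uniformly random $A\in\mathbb Z_n^{m\times d}$, $A'\in\mathbb Z_n^{s\times d}$ and $b\in\mathbb Z_n^m$. For a frequency $f$, let $\theta(f)=(Af+b)/n$ modulo one, and write
$$\theta(f)=h(f)/q+\delta(f)\pmod 1,\qquad h(f)\in[q]^m,\quad\delta(f)\in\big[-\tfrac1{2q},\tfrac1{2q}\big)^m.$$
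The *bucket* of $f$ is $(h(f),A'f)$.

The number of buckets is $q^mn^s\le64^mk\log n$.

Let $r=x-\chi$ be a residual signal. For a shift $a\in\mathbb Z_n^d$, define the value of bucket $(j,j')$ as
$$U_{j,j'}(a)=\frac1{\ell^mn^s}\sum_{t\in[\ell]^m}\sum_{t'\in[n]^s}r_{a+A^Tt+A'^Tt'}\ \mathrm e\Big(\frac{t^Tb}n-\frac{t^Tj}q-\frac{t'^Tj'}n\Big).\tag{5}$$
Put $\phi(\theta)=\frac1\ell\sum_{t\in[\ell]}\mathrm e(t\theta)$ and $\Phi(\theta)=\prod_{i=1}^m\phi(\theta_i)$. Expanding $r$ in the Fourier basis gives
$$U_{j,j'}(a)=\sum_{f:\ A'f=j'}\widehat r_f\,\mathrm e(f^Ta/n)\,\Phi\big(\theta(f)-j/q\big).\tag{6}$$

### 5.1 Computing the buckets

**Lemma 3.** *Suppose that $\widehat\chi$ has at most $128k$ nonzeros, each of modulus at most $2R\mu$. For given $H$ and $a$, all bucket values can be computed to within $2^{-m}\mu/64$ in time $k\cdot2^{O(D)}\Lambda^{O(1)}$. The positions at which $x$ is queried do not depend on $\chi$.*

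*Proof.* We have
$$\chi_{a+A^Tt+A'^Tt'}=\sum_{j'\in[n]^s}\mathrm e(t'^Tj'/n)\sum_{f:\ A'f=j'}\widehat\chi_f\,\mathrm e(f^Ta/n)\,\mathrm e(t^TAf/n).$$
For each $j'$, compute the inner sum for all $t\in[\ell]^m$ by Theorem 2. We use $Q=\ell$, the points $Af/n$, coefficients scaled down by $2R\mu$, and $P=O(\Lambda)$. These calls take total time $2^{O(m)}(k+n^s\ell^m)\Lambda^{O(1)}$.

FFTs over $j'$ then give $\chi$ on the sample set. Subtract these values from the samples of $x$. One zero-padded FFT on $[q]^m\times[n]^s$ evaluates (5). ∎

### 5.2 Noise in a bucket

**Claim 1.** *If $|\delta|\le1/(2q)$, then $|\phi(\delta)|^2\ge8/9$. If $\theta$ is uniform on the multiples of $1/o$ modulo one, then for every real $\delta$,*
$$\mathbb E|\phi(\delta+\theta)|^2\le\frac1o+\frac1\ell.$$

*Proof.* For the first statement, the case $\delta=0$ is trivial. Otherwise,
$$|\phi(\delta)|=\frac{|\sin\pi\ell\delta|}{\ell|\sin\pi\delta|}\ge\frac{\sin\pi\ell\delta}{\pi\ell\delta}\ge\frac{\sin(\pi/8)}{\pi/8}>0.97.$$
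For the second, the expectation equals $\ell^{-2}\sum\mathrm e((t-t')\delta)$, where the sum ranges over $t,t'\in[\ell]$ with $o\mid t-t'$. There are at most $\ell\lceil\ell/o\rceil$ such pairs. ∎

For a frequency $f$, define the estimator
$$Z_f(a)=\frac{U_{h(f),A'f}(a)\ \mathrm e(-f^Ta/n)}{\Phi(\delta(f))}.$$
By (6) and the orthogonality of characters, a uniformly random shift $a$ satisfies $\mathbb E_a|Z_f(a)-\widehat r_f|^2=V(f)$, where
$$V(f)=\sum_{\xi\ne0:\ A'\xi=0}|\widehat r_{f+\xi}|^2\,\frac{|\Phi(\delta(f)+A\xi/n)|^2}{|\Phi(\delta(f))|^2}.$$

**Lemma 4** (Hashing lemma). *Suppose that $\nu\ge\mu$ and that $|\widehat r_g|\le\min\{|\widehat x_g|,\nu\}$ for every frequency $g$. Then $\mathbb E_HV(f)\le2^{-17}\nu^2$ for every $f$.*

*Proof.* Since $b$ is uniform, $\theta(f)$ is independent of $(A,A')$. Condition on $\theta(f)$, which fixes $\delta(f)$.

If $\xi$ has order $o$, then the coordinates of $A\xi/n$ and $A'\xi/n$ are independent and uniform on the multiples of $1/o$. In particular, $A'\xi=0$ with probability $o^{-s}$. By Claim 1, the expected contribution of $\xi$ to $V(f)$ is at most
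$$|\widehat r_{f+\xi}|^2\ o^{-s}\,\tau_o^m,\qquad\text{where }\tau_o=\frac98\Big(\frac1o+\frac1\ell\Big).$$

The hypothesis gives $|\widehat r_g|^2\le\nu^2w_g$, because $\nu\ge\mu$. The frequencies $f+\xi$ with $\xi$ of order $o$ lie in one coset of $\mathcal T_o$. By Definition 1, their mass is at most $o^s\min\{o^D,2\kappa\}$. Hence
$$\mathbb E_HV(f)\le\nu^2\sum_{o\in\{2,4,\dots,n\}}\min\{o^D,2\kappa\}\,\tau_o^m.$$

*Orders $o\le\ell$.* Here $\tau_o\le o^{-1/3}$. For $o=2$ this follows from $\ell\ge8$, which gives $\tau_2\le45/64<2^{-1/3}$. For $o\ge4$ it follows from $\tau_o\le9/(4o)$. These orders contribute at most
$$\sum_oo^{D-m/3}=\sum_oo^{-20}\le2^{-19}.$$

*Orders $o>\ell$.* Here $\tau_o\le9/(4\ell)$, and there are at most $\log n$ such orders. By the choice of $\ell$, they contribute at most
$$2\kappa\log n\cdot\Big(\frac9{4\ell}\Big)^m\le2\Big(\frac9{32}\Big)^m\le2^{-19}.$$

Adding the two bounds proves the lemma. ∎

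Call $H$ *good for $f$* if $V(f)\le2^{-14}\nu^2$. Let $\widetilde U$ and $\widetilde Z_f$ denote the values computed using Lemma 3. Claim 1 gives $|\Phi(\delta(f))|\ge2^{-m}$, so we can ensure $|\widetilde Z_f-Z_f|\le\nu/32$. Two applications of Markov's inequality now give the following.

**Claim 2.** *Under the hypotheses of Lemmas 3 and 4, a random $H$ is good for $f$ with probability at least $7/8$. If $H$ is good for $f$, then*
$$\Pr_a\big[|\widetilde Z_f(a)-\widehat r_f|\le\nu/16\big]\ge15/16.$$

## 6 Sparse FFT for worst-case signals

In this section $C$ is a sufficiently large absolute constant.

### 6.1 Locating large coefficients

The procedure $\mathrm{Locate}(H)$ produces one candidate frequency for each bucket. It draws $C\Lambda$ independent uniform shifts $a$. For each $i\le d$ and $0\le c<\log n$, let $\eta_{i,c}$ be $n/2^{c+1}$ times the $i$-th unit vector. The procedure computes all bucket values at the shifts $a$ and $a+\eta_{i,c}$.

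For each bucket it decodes coordinate $i$ of the candidate, starting from the least significant bit. Suppose that the lowest $c$ bits have been decoded as the integer $v$. The procedure sets bit $c$ to zero if, for a majority of the shifts $a$,
$$\operatorname{Re}\Big(\widetilde U(a+\eta_{i,c})\ \overline{\widetilde U(a)}\ \mathrm e(-v/2^{c+1})\Big)>0.\tag{7}$$
Otherwise it sets the bit to one.

**Lemma 5.** *Under the hypotheses of Claim 2, each $f$ with $|\widehat r_f|>\nu/2$ is output by $\mathrm{Locate}(H)$ with probability at least $3/4$, where $H$ is random.*

*Proof.* Suppose that $H$ is good for $f$, and consider the bucket of $f$. Both $a$ and $a+\eta_{i,c}$ are uniform. So with probability at least $7/8$, both $\widetilde Z_f(a)$ and $\widetilde Z_f(a+\eta_{i,c})$ are within $\nu/16<|\widehat r_f|/8$ of $\widehat r_f$.

In that event, the argument of $\widetilde U(a+\eta_{i,c})\overline{\widetilde U(a)}$ is within $2\arcsin(1/8)<\pi/6$ of the argument of $\mathrm e(f_i/2^{c+1})$. If $v=f_i\bmod2^c$, then $\mathrm e((f_i-v)/2^{c+1})$ equals $1$ when bit $c$ of $f_i$ is zero, and equals $-1$ otherwise. Thus (7) gives the correct answer, with room to spare for rounding.

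By a Chernoff bound and a union bound, all $\log N$ majority votes are correct with probability at least $7/8$. The overall probability is at least $(7/8)^2>3/4$. ∎

### 6.2 The algorithm and its analysis

**Algorithm 1.** $\mathrm{SparseFFT}(x,k,s,D,\mu,R)$

1. Set $\widehat\chi\gets0$ and $\nu\gets R\mu$.
2. While $\nu>\mu$, perform the following round on the residual $r=x-\chi$.
   - (a) Let $\mathcal L$ be the union of $\mathrm{Locate}(H)$ over $C\Lambda$ independent hashings.
   - (b) Draw $C\Lambda$ independent pairs $(H,a)$ and compute their bucket values.
   - (c) For each $f\in\mathcal L$, let $v_f$ be the median of $\widetilde Z_f(a)$ over these pairs, taken separately for real and imaginary parts.
   - (d) For each $f\in\mathcal L$ with $|v_f|\ge\nu/4$, add $v_f$ to $\widehat\chi_f$.
   - (e) Set $\nu\gets\nu/2$. Abort if $\widehat\chi$ violates the hypothesis of Lemma 3.
3. Return $\widehat\chi$.

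**Proof of Theorem 3.** We show by induction that the following holds at the start of every round and at termination:
$$|\widehat r_f|\le\min\{|\widehat x_f|,\nu\}\qquad\text{for all }f.\tag{8}$$

*Base case.* Initially $r=x$ and $\nu=R\mu\ge\|\widehat x\|_\infty$.

*Inductive step.* Assume (8) at the start of a round, and assume that the algorithm has not aborted. The randomness of the round is independent of $\widehat\chi$.

By Lemma 5, a fixed $f$ with $|\widehat r_f|>\nu/2$ is missing from $\mathcal L$ with probability at most $4^{-C\Lambda}$. By Claim 2, each pair $(H,a)$ estimates a fixed coefficient to within $\nu/16$ with probability at least $3/4$. The median $v_f$ is defined for every frequency, whether or not it lies in $\mathcal L$. It is within $\sqrt2\,\nu/16<\nu/8$ of $\widehat r_f$ except with probability $2^{-\Omega(C\Lambda)}$.

Take a union bound over all $N$ frequencies. Except with probability $1/(N\Lambda)$, the list $\mathcal L$ contains every $f$ with $|\widehat r_f|>\nu/2$, and $|v_f-\widehat r_f|\le\nu/8$ for all $f$. In this event there are two cases.

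- If $f$ is updated, then its old residual has modulus at least $\nu/8$, and its new residual has modulus at most $\nu/8$.
- If $f$ is not updated, then $|\widehat r_f|\le\nu/2$. Otherwise $f$ would lie in $\mathcal L$ and satisfy $|v_f|\geq3\nu/8$.

So no residual coefficient grows, and (8) holds with $\nu/2$ in place of $\nu$.

Every updated $f$ satisfies $|\widehat x_f|\ge\nu/8>\mu/8$, and hence $w_f>1/64$. The total mass is at most $2k$, so at most $128k$ frequencies are ever updated. Moreover, (8) gives $|\widehat\chi_f|\le2|\widehat x_f|\le2R\mu$. The algorithm therefore does not abort.

There are at most $\Lambda$ rounds, so the total failure probability is at most $1/N$. At termination $\nu\le\mu$, and (8) is the claimed guarantee.

*Runtime.* The algorithm invokes Lemma 3 a total of $\Lambda^{O(1)}$ times. It spends a further $\Lambda^{O(1)}$ time per bucket and per candidate. This gives $k\cdot2^{O(D)}\Lambda^{O(1)}$. All hashings and shifts can be drawn in advance, so the queries are nonadaptive. ∎

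**Proof of Theorem 1.** The promise in (1) bounds the total mass by $k+\|\widehat x_{-k}\|_2^2/\mu^2\le2k$. A coset of $\mathcal T_o$ therefore has mass at most $\min\{o^d,2k\}$. Since $o\ge2$, the signal is $(k,0,D)$-spread for $D=\min\{d,\lceil\log2k\rceil\}$. Apply Theorem 3. ∎

**Corollary 2** ($\ell_2/\ell_2$ recovery). *Let $0<\epsilon\le1$, and suppose that we are given $E>0$ with $\|\widehat x_{-k}\|_2\le E$ and $\|\widehat x\|_2\le RE$. In time $(k/\epsilon)\,2^{O(d)}(\Lambda+\log(1/\epsilon))^{O(1)}$, one can find an $O(k/\epsilon)$-sparse $\widehat\chi$ such that, with probability at least $1-1/N$,*
$$\|\widehat x-\widehat\chi\|_2^2\le\|\widehat x_{-k}\|_2^2+\epsilon E^2.$$

*Proof.* Run the algorithm with sparsity $k'=\lceil k/\epsilon\rceil$, level $\mu=E/\sqrt{k'}$ and ratio $R\sqrt{k'}$. In the guarantee of Theorem 3, use the bound $\mu$ on the $k$ largest coefficients and the bound $|\widehat x_f|$ on all others. ∎

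For an exactly $k$-sparse signal, any $\mu>0$ satisfies the promise on the tail. If $\mu$ is below the smallest nonzero magnitude, then Theorem 3 recovers the support exactly and the values to within $\mu$.

## 7 Oversampled signals and signals with random support

**Proof of Corollary 1.** In each case we verify Definition 1 and apply Theorem 3.

*Oversampled signals.* Two distinct points of a translate of $[n/L]^d$ differ in some coordinate by a nonzero integer of absolute value less than $n/L$. Their difference is therefore not in $\mathcal T_o$ for any $o\le L$. For such $o$, every coset of $\mathcal T_o$ has mass at most one.

Let $D=\lceil\log(2k)/\log L\rceil$. For $o>L$, the mass is at most $2k\le o^D$. Thus $x$ is $(k,0,D)$-spread, and $2^{O(D)}=O(k^{O(1/\log L)})$.

*Hadamard transform.* The only order is $o=n=2$, and the total mass is at most $2k$. Thus $x$ is $(k,\lfloor\log k\rfloor,2)$-spread.

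*Random support.* A coset of $\mathcal T_o$ contains $\lambda_o=k(o/n)^d$ elements of $S$ in expectation. Its frequencies outside $S$ have total mass at most $\lambda_o$. There are at most $N^2$ cosets over all $o$. By Chernoff and union bounds, with probability at least $1-1/N$ each of them has mass at most $3\lambda_o+O(\log N)$.

Let $s=\lfloor\log_nk\rfloor$, so that $s\le d$. We claim that
$$\max\{1,\lambda_o\}\le\min\{o^{s+1},\ k(o/n)^s\}.$$
The bound by $k(o/n)^s$ holds because $s\le d$ and $k\ge n^s$. If $s<d$, then $\lambda_o\le n^{s+1}(o/n)^{s+1}=o^{s+1}$. If $s=d$, then $k=N$ and $\lambda_o=o^s$. This proves the claim.

It follows that $x$ is $(k',s,D)$-spread with $k'=O(k\log N)$ and $D=\log\log N+O(1)$, so the runtime is $k\Lambda^{O(1)}$. The output is supported on frequencies with $w_f>1/64$. The total mass is $O(k)$ with high probability as $k$ grows, and it is $O(k+\log N)$ with probability at least $1-1/N$. To obtain $O(k)$ nonzeros in all cases with the latter probability, keep only the $O(k)$ largest entries: when the promise of (1) holds, running the algorithm at level $\mu/4$ changes the masses by at most a factor of $16$, and the total mass is then at most $32k$, so no entry needs to be discarded. ∎
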